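\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ani}{an}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Excellence of inseparable extensions]{Excellence of inseparable
extensions for quadratic forms in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann proved that in characteristic $2$, purely inseparable extensions
of exponent $1$ are excellent for quadratic forms. We extend this to
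purely inseparable extensions $K/F$ of any exponent: every form $q$ over $F$
becomes Witt equivalent over $K$ to an $F$-form of dimension at most
$[K^2F:F]\dim(q_K)_{\ani}$, and for every $K/F$ this factor is attained
after a purely transcendental base change. We obtain a necessary and
sufficient condition for excellence. If $F$ is a function field and $K/F$
is finite, it says that $K^2\subseteq F$ or $F\subseteq K^2$. We also
classify the universally excellent algebraic extensions in
characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}
All fields in this paper have characteristic $2$ unless stated otherwise.
An extension $K/F$ is excellent if $(q_K)_{\ani}$ is defined over $F$
for every quadratic form $q$ over $F$. Extensions of odd degree and
quadratic extensions have this property; the inseparable quadratic case
goes back to Mammone and Moresi \cite{MM}. In \cite{H}, Hoffmann showed
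that $K/F$ is excellent whenever $K^2\subseteq F$, and that in this case
$$W_q(K/F)=\sum_{t\in K^{*2}}\qf{1,t}_b\otimes W_q(F)\ .$$

The computation of the Witt kernel has since been extended to purely
inseparable extensions of any exponent by Sobiech \cite{So} and by
Aravire, Laghribi and O'Ryan \cite{ALO}. On excellence, the later results
known to us concern degree $4$. Laghribi and Mukhija \cite{LM} found
nonexcellent simple inseparable quartic extensions and nonexcellent
separable biquadratic extensions. Bing\"ol, Chapman and Laghribi
\cite{BCL} found mixed biquadratic examples, and further purely
inseparable ones, inside indecomposable algebras of degree $8$ and
exponent $2$. Related explicit examples for the descent of quaternion
algebras are due to Qu\'eguiner-Mathieu and Tignol \cite{QT}. In
characteristic different from $2$, Sivatski \cite{Si} had shown that every
quartic extension becomes nonexcellent after some base change.

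Our aim is to determine what remains of Hoffmann's theorem in higher
exponent, and to pass from examples to a classification. Following the
terminology of Izhboldin \cite{I}, we call an algebraic extension $K/F$
universally excellent if $KE/E$ is excellent for every extension $E/F$
such that $KE=K\otimes_FE$ is a field. We call an algebraic extension odd
if all its finite subextensions have odd degree.

We prove the following.

\begin{mainthm}
Let $K/F$ be an algebraic extension, purely inseparable in {\rm (i)--(iii)}.
\begin{enumerate}
\item[(i)] Suppose that $m=[K^2F:F]$ is finite. For every quadratic form
$q$ over $F$ there is a form $\psi$ over $F$ with
$$\psi_K\sim q_K\quad\text{and}\quad \dim\psi\leq m\dim(q_K)_{\ani}\ .$$
For every such $K/F$ and every $n\geq 1$, after a purely transcendental
base change there is a form $q$ with $\dim(q_K)_{\ani}=2n$ for which this
bound cannot be lowered.
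\item[(ii)] $K/F$ is excellent if and only if
$(K^2F)^*\subseteq F^*D_K^*([1,d])$ for all $d\in F$.
\item[(iii)] Suppose that $K/F$ is finite and that, for some field $k$,
either $F/k$ is finitely generated and transcendental or $F=k((t))$.
Then $K/F$ is excellent if and only if $K^2\subseteq F$ or $F\subseteq K^2$.
\item[(iv)] $K/F$ is universally excellent if and only if $K$ is an odd
extension of an intermediate field $L$ such that $L^2\subseteq F$ or
$L/F$ is separable quadratic.
\end{enumerate}
\end{mainthm}

The case $m=1$ of (i) is Hoffmann's excellence theorem, which we do not
use. Part (iv) says that up to odd extensions, his examples are the only
inseparable algebraic extensions that are universally excellent.

Section 2 fixes the notation. Parts (i)--(iii) are proved in Section 3
and part (iv) in Section 4. Section 5 contains some consequences,
including one for Witt kernels.

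\section{Terminology and definitions}
We use the notation of \cite{H}, and \cite{EKM} is our reference for the
basic theory. The form $ax^2+xy+by^2$ is written $[a,b]$, the totally
singular form $\sum c_ix_i^2$ is written $\qf{c_1,\ldots,c_\ell}$, and
$\HH=[0,0]$. Every quadratic form is an orthogonal sum of forms $[a,b]$
and of its restriction to the radical $\rad(q)$ of its polar form. It is
nonsingular if $\rad(q)=0$. If $U$ is a maximal subspace on which $q$
vanishes, the form induced on $U^\perp/U$ is the anisotropic part
$q_{\ani}$. We write $q\sim q'$ if $q_{\ani}\cong q'_{\ani}$. A form over
an extension $K$ of $F$ is defined over $F$ if it is isometric to $\psi_K$
for some form $\psi$ over $F$. The Witt group $W_q(F)$ of nonsingular
forms is a module over the bilinear Witt ring $W(F)$, and $W_q(K/F)$ is
the kernel of $W_q(F)\to W_q(K)$.

We shall use the standard isometries
\begin{equation}\label{rel}
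\begin{gathered}
{[a,x]}\perp[b,x]\cong[a+b,x]\perp\HH,\qquad [y^2a,x]\cong[a,y^2x],\\
[a,x]\cong a[1,ax]\quad(a\neq0),\qquad [1,x]\cong[1,x^2].
\end{gathered}
\end{equation}
The set of nonzero values of $q$ over $K$ is denoted by $D^*_K(q)$. Let
$\wp(x)=x^2+x$. Then $D_K^*([1,d])$ is a group: it is $K^*$ if
$d\in\wp(K)$, and the norm group of $K(\wp^{-1}(d))/K$ otherwise.

Two known results are needed, both valid for singular forms as well.
By Springer's theorem, anisotropic forms stay anisotropic over odd
extensions \cite[Cor.\ 18.5]{EKM}. Separable quadratic extensions are
excellent \cite[Cor.\ 22.12]{EKM}.

\section{Descent and excellence for purely inseparable extensions}
In this section $K/F$ is purely inseparable, possibly of infinite degree,
and we put $M=K^2F$. This field is the $F$-linear span of $K^2$.

The first lemma applies the familiar reduction of Lagrangian subspaces
from symplectic linear algebra.

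\begin{lem}\label{lagr}
Let $q\cong[u_1,u_1']\perp\ldots\perp[u_h,u_h']\perp\qf{c_1,\ldots,c_\ell}$
be a form over $K$. Then
$$q_{\ani}\cong[\xi_1,x_1]\perp\ldots\perp[\xi_n,x_n]\perp
\qf{c_1,\ldots,c_\ell}_{\ani}$$
with $x_i\in K$ and $\xi_i\in\sum_k K^2u_k+\sum_j K^2c_j$.
\end{lem}

\begin{proof}
Let $\LL$ be spanned by $\rad(q)$ and the first basis vectors of the planes
$[u_k,u_k']$. Then $\LL^\perp=\LL$ and $q(\LL)=\sum K^2u_k+\sum K^2c_j$.
Let $U$ be a maximal subspace on which $q$ vanishes, and put
$\LL'=(\LL\cap U^\perp)+U$. Clearly $q(\LL')\subseteq q(\LL)$. Since
$\LL\cap U^\perp=(\LL+U)^\perp$ and $\LL+U$ contains the radical,
$$\LL'^\perp=(\LL+U)\cap U^\perp=\LL'\ .$$
So $\LL'/U$ is its own orthogonal in $U^\perp/U$. In particular, it
contains the radical $R$ of $U^\perp/U$, which is the image of $\rad(q)$
and carries the form $\qf{c_1,\ldots,c_\ell}_{\ani}$. A basis of a
complement of $R$ in $\LL'/U$ is one half of a symplectic basis of a
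complement of $R$ in $U^\perp/U$. This gives the decomposition.
\end{proof}

\begin{lem}\label{binary}
\begin{enumerate}
\item[(i)] For each $x\in K$ there is $d\in F$ with $[1,x]\cong[1,d]_K$.
\item[(ii)] A nonsingular binary form over $K$ is defined over $F$ if and
only if it represents an element of $F^*$. In particular, $[y^2u,x]$ is
defined over $F$ for all $u\in F$ and $x,y\in K$.
\item[(iii)] If $\xi=\sum_{j=1}^my_j^2u_j$ with $y_j\in K$ and $u_j\in F$,
then $[\xi,x]\perp(m-1)\times\HH$ is defined over $F$ for all $x\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $d=x^{2^e}$ with $e$ large. A nonsingular binary form
representing $u\neq0$ has the shape $u[1,x]$, so (ii) follows from (i).
By \eqref{rel}, the form in (iii) is the orthogonal sum of the forms
$[y_j^2u_j,x]$.
\end{proof}

The next two theorems give part (i) of the Main Theorem in a more
precise form.

\begin{thm}\label{descent}
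\begin{enumerate}
\item[(i)] The Witt class of an anisotropic nonsingular form over $K$ lies
in the image of $W_q(F)$ if and only if the form is defined over $M$.
\item[(ii)] Suppose that $m=[M:F]$ is finite. Let $q$ be a form over $F$,
and write $\dim(q_K)_{\ani}=2n+\ell$, where $\ell$ is the dimension of
the radical of $(q_K)_{\ani}$. Then $q_K\sim\psi_K$ for a form $\psi$ over
$F$ of dimension $2mn+\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
The anisotropic part of a totally singular form over $K$ is obtained by
keeping a maximal $K^2$-linearly independent family of its coefficients.
So for any form $q$ over $F$, Lemma \ref{lagr} gives
\begin{equation}\label{shape}
(q_K)_{\ani}\cong[\xi_1,x_1]\perp\ldots\perp[\xi_n,x_n]\perp q'_K,
\qquad \xi_i\in M,\ x_i\in K,
\end{equation}
with $q'$ totally singular over $F$. By Lemma \ref{binary}(ii) for $K/M$,
this form is defined over $M$. Conversely, Lemma \ref{binary}(iii) shows
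that the Witt class of a nonsingular form defined over $M$ comes from
$F$. This proves (i). For (ii), choose an $F$-basis $y_1^2,\ldots,y_m^2$
of $M$ and apply Lemma \ref{binary}(iii) to each plane in \eqref{shape}.
\end{proof}

Note that $[M:F]$ is unchanged by a purely transcendental base change.

\begin{thm}\label{sharp}
Let $m,n,r$ be positive integers with $m\leq[M:F]\leq\infty$ and
$2^r\geq mn$, and let $E=F(t_1,\ldots,t_r,s)$ be a rational function field.
There is a nonsingular form $q$ over $E$ with
$$\dim q=2mn,\qquad\dim(q_{KE})_{\ani}=2n,$$
such that every form $\psi$ over $E$ with $\psi_{KE}\sim q_{KE}$ has
dimension at least $2mn$.
\end{thm}

\begin{proof}
Put $F'=F(t_1,\ldots,t_r)$, $K'=K(t_1,\ldots,t_r)$ and
$B=F(t_1^2,\ldots,t_r^2)$. Choose $y_1,\ldots,y_m\in K$ whose squares are
linearly independent over $F$, and distinct squarefree monomials
$\tau_{ij}$ in $t_1,\ldots,t_r$ for $1\leq i\leq n$, $1\leq j\leq m$.
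The $\tau_{ij}$ are linearly independent over $KB\supseteq K'^2$. Hence
the elements
$$\lambda_i=\sum_{j=1}^m y_j^2\tau_{ij}\qquad(1\leq i\leq n)$$
form a basis of a $K'^2$-subspace $\Lambda$ of $K'$. Over $KE=K'(s)$, let
$$\rho=\lambda_1[1,s]\perp\ldots\perp\lambda_n[1,s]\ .$$
By Lemma \ref{binary}(iii), $\rho\sim q_{KE}$ for a nonsingular form $q$
over $E$ of dimension $2mn$.

In what follows, degrees and coefficients refer to expansions in
$K'((s^{-1}))$; compare the anisotropy arguments in \cite[\S4]{H2}.
For a nonzero vector $(x_i,z_i)_i$, put $\alpha=\max\deg x_i$ and
$\beta=\max\deg z_i$. In
$$\sum\lambda_ix_i^2+\sum\lambda_ix_iz_i+s\sum\lambda_iz_i^2$$
the outer sums have degrees $2\alpha$ and $2\beta+1$, and the middle one
has degree at most $\alpha+\beta<\max(2\alpha,2\beta+1)$. So $\rho$ is
anisotropic, and its nonzero values have leading coefficients in $\Lambda$.

Let $\psi$ be a form over $E$ with $\psi_{KE}\sim\rho$. It vanishes on its
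radical because $\rho$ is nonsingular, so we may assume
$\psi=[u_1,u_1']\perp\ldots\perp[u_h,u_h']$. By Lemma \ref{lagr},
$\rho$ is a sum of planes $[\xi_i,x_i]$ with $\xi_i\in\sum(KE)^2u_k$. Put
$$U=\sum_{i=1}^n(KE)^2\xi_i,\qquad T=\sum_{k=1}^hB(s^2)u_k\subseteq E\ .$$
The elements of $U$ are values of $\rho$, and $\dim_{(KE)^2}U=n$ by
anisotropy. For $\epsilon\in\{0,1\}$, let $U_\epsilon$ be the set of
coefficients of $s^\epsilon$ in the elements of $U$ of degree at most
$\epsilon$. It is a $K'^2$-subspace of $\Lambda$. Define the $B$-subspace
$T_\epsilon$ of $F'$ in the same way. We claim that
\begin{equation}\label{dims}
\dim T_0+\dim T_1\leq h,\qquad \dim U_0+\dim U_1\geq n\ .
\end{equation}
The first inequality holds because lifts to $T$ of bases of $T_0$ and
$T_1$ are linearly independent over $B(s^2)$. For the second, take a basis
of $U$ inside $K'[s]$ whose sum of degrees is minimal. The leading
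coefficients of the basis elements of degree $\equiv\epsilon\bmod 2$ lie
in $U_\epsilon$. They are linearly independent over $K'^2$, since a
relation would allow us to lower the largest degree occurring in it.

Choose $F$-linear maps $\ell_j:K\to F$ with $\ell_j(y_{j'}^2)=\delta_{jj'}$
and extend them $E$-linearly to $KE=K\otimes_FE$. As
$(KE)^2\subseteq K\otimes_FB(s^2)$, we have $\ell_j(U)\subseteq T$. The
$\ell_j$ act on expansions coefficientwise, so
$\ell_j(U_\epsilon)\subseteq T_\epsilon$. For some set $I$ of indices,
$U_\epsilon$ has a basis in echelon form
$$\mu_i\in\lambda_i+\sum_{i'\notin I}K'^2\lambda_{i'}\qquad(i\in I).$$
The elements
$\ell_j(\mu_i)\in\tau_{ij}+\sum_{i'\notin I}\sum_{j'}B\tau_{i'j'}$
are then linearly independent over $B$. Thus
$\dim T_\epsilon\geq m\dim U_\epsilon$, and \eqref{dims} gives $h\geq mn$.
\end{proof}

We come to part (ii).

\begin{thm}\label{crit}
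The following are equivalent.
\begin{enumerate}
\item[(a)] $K/F$ is excellent.
\item[(b)] $(q_K)_{\ani}$ is defined over $F$ for every nonsingular
$4$-dimensional $q$ over $F$.
\item[(c)] $[\xi,x]$ is defined over $F$ for all $\xi\in M$ and $x\in K$.
\item[(d)] $M^*\subseteq F^*D_K^*([1,d])$ for all $d\in F$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by \eqref{shape}. Assume (b).
We prove (c) by induction on the number of terms in $\xi=\sum y_j^2u_j$,
the case $\xi=0$ being trivial. If $\xi=\xi'+y^2u$ and $[\xi',x]$ is
defined over $F$, then so is
$$[\xi',x]\perp[y^2u,x]\cong[\xi,x]\perp\HH\ .$$
The plane $[\xi,x]$ is either hyperbolic or the anisotropic part of this
form, so it is defined over $F$.

By Lemma \ref{binary}(i), the forms in (c) with $\xi\neq0$ are, up to
isometry, the forms $\xi[1,d]$ with $\xi\in M^*$ and $d\in F$. So (c) and
(d) are equivalent by Lemma \ref{binary}(ii).
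\end{proof}

For part (iii), we let $d$ have a pole of high order. In the limit,
condition (d) turns into the following condition.

\begin{lem}\label{product}
If $K/F$ is finite and $M^*=F^*K^{*2}$, then $K^2\subseteq F$ or
$F\subseteq K^2$.
\end{lem}

\begin{proof}
Suppose that neither inclusion holds. Choose $u\in F\setminus K^2$ and put
$M_0=K^2(u)$ and $F_0=F\cap M_0$. Then $M_0^*=F_0^*K^{*2}$, so the
multiplication map $F_0\times K^2\to M_0$ is surjective. Let $e=[K:F]$.
Over $F^2$, the fields $K^2$ and $M_0$ have dimensions $e$ and $2e$, and
the proper subfield $F_0$ of $M_0$ has dimension at most $e$. View
multiplication as a morphism of affine spaces over $F^2$. It is invariant
under $(f,g)\mapsto(cf,c^{-1}g)$, so its image has dimension at most
$2e-1$ and lies in a hypersurface. As $F^2$ is infinite, this contradicts
surjectivity.
\end{proof}

\begin{thm}\label{valued}
Suppose that $F$ has a discrete valuation of rank one whose completion
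$\widehat F$ is separable over $F$, and that $K/F$ is finite. Then $K/F$
is excellent if and only if $K^2\subseteq F$ or $F\subseteq K^2$.
\end{thm}

The hypothesis on $F$ is trivially satisfied by $k((t))$. It holds for a
finitely generated transcendental extension of $k$ because the local ring
of a prime divisor on a normal model is an excellent ring.

\begin{proof}
If one of the inclusions holds, then $M=F$ or $M=K^2$, and condition (d)
of Theorem \ref{crit} is satisfied. Suppose that neither holds.

By separability, $\widehat K=K\otimes_F\widehat F$ is a field, separable
over $K$. It is complete for a normalized discrete valuation $w$. Put
$\widehat M=M\otimes_F\widehat F=\widehat K^2\widehat F$. Then $K$ is
dense in $\widehat K$, $M$ is dense in $\widehat M$, and
$$K\cap\widehat F=F,\qquad K\cap\widehat M=M,\qquad K\cap\widehat K^2=K^2.$$
Hence neither of $\widehat K^2$ and $\widehat F$ contains the other.
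Lemma \ref{product} provides
$\lambda_0\in\widehat M^*\setminus\widehat F^*\widehat K^{*2}$.

We have $M\neq K$, since otherwise $K=K^{2^e}F=F$ for large $e$. The
uniformizers of $K$ generate $K^*$, so one of them, say $\pi$, is not in
$M$. Put $C=\widehat K^2+\widehat K^2\pi$. Then
$C\cap\widehat M=\widehat K^2$, and therefore $C\cap\lambda_0\widehat F=0$.
Since $\lambda_0\widehat F$ is closed, the distance to it is a norm on the
finite-dimensional vector space $C$ over the complete field
$\widehat F^2$. All such norms are equivalent, so there is an integer
$c\geq0$ with
\begin{equation}\label{angle}
w(b-\lambda_0f)\leq w(b)+c\qquad\text{for all }b\in C\setminus\{0\},\
f\in\widehat F.
\end{equation}

Choose $\lambda\in M^*$ with $w(\lambda/\lambda_0-1)>c$, and put
$\delta=\pi^{-2c-1}$. If $K/F$ were excellent, Theorem \ref{crit} and
Lemma \ref{binary}(i) would give
$$\lambda f=x^2+xy+\delta y^2\qquad\text{with }f\in F^*,\ x,y\in K.$$
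The element $b=x^2+\delta y^2\in C$ has valuation
$\min(2w(x),2w(y)-2c-1)$. So $b\neq 0$ and $w(xy)>w(b)+c$. It follows that
$w(\lambda f)=w(b)$ and that
$b-\lambda_0f=(\lambda-\lambda_0)f-xy$ has valuation greater than
$w(b)+c$. This contradicts \eqref{angle}.
\end{proof}

\section{Universally excellent algebraic extensions}
Now $K/F$ is an arbitrary algebraic extension, contained in an algebraic
closure $\bar F$. Let $F_s$ be the separable closure of $F$ in $\bar F$.
Here is a more precise version of part (iv).

\begin{thm}\label{universal}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K/F$ is universally excellent.
\item[(b)] For every finitely generated regular extension $E/F$ and every
nonsingular $4$-dimensional form $q$ over $E$, the form $(q_{KE})_{\ani}$
is defined over $E$.
\item[(c)] $K$ is an odd extension of an intermediate field $L$ such that
$L^2\subseteq F$ or $L/F$ is separable quadratic.
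\end{enumerate}
\end{thm}

The main point is that (b) implies (c). We make a generic $4$-dimensional
form isotropic over a finite subextension of $K$ by means of a Weil
restriction, and then compare divisor classes.

Let $k=F(a,b,d)$ be a rational function field, with algebraic closure
$\bar k\supseteq\bar F$ and separable closure $k_s$. Let
$\theta^2+\theta=d$, and let $\sigma$ be the automorphism
$\theta\mapsto\theta+1$ of $k(\theta)$ and of its scalar extensions. Put
$$q=[1,a]\perp b[1,a+d],$$
and let $Y\subset\PP^3_k$ be its quadric, with coordinates
$x_1,\ldots,x_4$. Then $Y_{k_s}\cong\PP^1\times\PP^1$. With
$\alpha^2+\alpha=a$, it contains the four lines
$$\ell_{ij}:\quad x_1+(\alpha+i)x_2=x_3+(\alpha+\theta+j)x_4=0
\qquad(i,j\in\{0,1\}).$$
The disjoint lines $\ell_{00},\ell_{11}$ belong to one ruling, with class
$h_+$, and $\ell_{01},\ell_{10}$ belong to the other, with class $h_-$.
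An automorphism of $\bar k/k$ interchanges $h_+$ and $h_-$ exactly when it
moves $\theta$. Put
$$\lambda=\frac{x_1^2+x_1x_2+ax_2^2}{x_1^2}\in k(Y)^*,\qquad
\Delta_0=\ell_{00}+\ell_{11}-\{x_1=0\}.$$
The divisor $\Delta_0$ is defined over $k(\theta)$, its class is
$h_+-h_-$, and $\Delta_0+\sigma\Delta_0=\dv(\lambda)$. Both summands of
$q$ represent $\lambda$ over $k(Y)$, so
\begin{equation}\label{generic}
q_{k(Y)}\cong\lambda[1,a]\perp\lambda[1,a+d]\sim\lambda[1,d]\ .
\end{equation}

Let $K_0\subseteq K$ be finite over $F$. Let $\Omega$ be the set of
$F$-embeddings $K_0\to\bar F$, and let $\iota\in\Omega$ be the inclusion.
Let $X$ be the Weil restriction of $Y_{K_0k}$ to $k$. It is the
quasi-projective $k$-scheme with $X(R)=Y(K_0\otimes_FR)$ for all
$k$-algebras $R$; see \cite[\S A.5]{CGP}. Each $\omega\in\Omega$ gives a
morphism $p_\omega:X\to Y$ defined over $\omega(K_0)k$. The maps
$R\to K_0\otimes_FR$ give a $k$-morphism $j:Y\to X$ which is a section of
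every $p_\omega$. Put $h_{\omega,\pm}=p_\omega^*h_\pm$.

\begin{lem}\label{pic}
The scheme $X$ is smooth and geometrically integral, and the
$h_{\omega,\pm}$ form a basis of $\Pic(X_{\bar k})$. Write
$m_{\omega,\pm}(\Gamma)$ for the coordinates of the class of a divisor
$\Gamma$, and put $m_\pm(\Gamma)=\sum_\omega m_{\omega,\pm}(\Gamma)$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is a divisor on $X_{k'}$, where
$k_s\subseteq k'\subseteq\bar k$, then
$\omega(x)^{m_{\omega,\pm}(\Gamma)}\in k'$ for all $x\in K_0^*$ and
$\omega\in\Omega$.
\item[(ii)] If $\Gamma$ is a divisor on $X_{Nk(\theta)}$, where
$F\subseteq N\subseteq\bar F$, then $m_+(\Gamma)\equiv m_-(\Gamma)\bmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_0\otimes_Fk_s=\prod_{\omega\in\Omega}A_\omega$, where $A_\omega$
is local and $\omega$ induces its unique $k_s$-homomorphism to $\bar k$.
Then $X_{k_s}=\prod_{\omega,\pm}R_{A_\omega/k_s}(\PP^1)$. Put
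$T=\prod_{\omega,\pm}R_{A_\omega/k_s}({\mathbb G}_m)$. In the affine space
$\prod_{\omega,\pm}A_\omega^2$, let $W$ be the open set where in each pair
$(u_{\omega,\pm},v_{\omega,\pm})$ at least one entry is a unit. Over
$\bar k$, its complement is the union of the subspaces
$\omega(u_{\omega,\pm})=\omega(v_{\omega,\pm})=0$, which have codimension
$2$. The natural map $W\to X_{k_s}$ is a $T$-torsor, trivial over the open
sets given by the standard charts of $\PP^1$. Hence $X$ is smooth and
geometrically integral.

Let $\Gamma$ be as in (i). Its pullback to $W_{k'}$ is the divisor of a
rational function $g$, unique up to a constant. The quotient $g(tw)/g(w)$
is a unit on $(T\times W)_{k'}$. It is therefore independent of $w$, and
defines a character $\chi$ of $T_{k'}$. This character depends additively
on $\Gamma$ and is trivial if $\Gamma$ is principal. Over $\bar k$, the
group $T$ is the product of the torus of scalars and a smooth connected
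unipotent group, so
$$\chi(t)=\prod_{\omega,\pm}\omega(t_{\omega,\pm})^{m_{\omega,\pm}}$$
for unique integers $m_{\omega,\pm}$. The function
$g/\prod\omega(u_{\omega,\pm})^{m_{\omega,\pm}}$ is $T$-invariant and
descends to $X_{\bar k}$. Thus $\Gamma$ has class
$\sum m_{\omega,\pm}h_{\omega,\pm}$. Taking $k'=\bar k$, we obtain the
assertion on the Picard group. To get (i), evaluate $\chi$ at the point of
$T(k_s)$ whose $(\omega,\pm)$-component is the image of $x$ and whose other
components are $1$.

In (ii), the line bundle $j^*{\mathcal O}(\Gamma)$ on $Y_{Nk(\theta)}$ has
class $m_+(\Gamma)h_++m_-(\Gamma)h_-$. Intersecting with a hyperplane gives
a zero-cycle of degree $m_+(\Gamma)+m_-(\Gamma)$. Over the rational
function field $Nk(\theta)=N(a,b,\theta)$, the form $q$ is the generic
Pfister form $[1,a]\perp b[1,a]$, which is anisotropic. By Springer's
theorem the degree is even.
\end{proof}

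\begin{lem}\label{divisor}
Assume condition {\rm (b)} of Theorem \ref{universal}, and put $E=k(X)$.
There are $f\in E^*$, a field $K_0\subseteq K_1\subseteq K$ finite over
$F$, and a divisor $\Delta$ on $X_{K_1k(\theta)}$ such that
\begin{equation}\label{Delta}
\Delta+\sigma\Delta=\dv(f),\qquad[\Delta]=h_{\iota,+}-h_{\iota,-}\ .
\end{equation}
If $K/K_0$ is odd, one can take $K_1=K_0$.
\end{lem}

\begin{proof}
By Lemma \ref{pic}, $E/F$ is regular. So is $KE/Kk$, hence $[1,d]$ is
anisotropic over $KE$. As $p_\iota$ is dominant, we may regard $k(Y)$ as a
subfield of $K_0E$. Then $(q_{KE})_{\ani}\cong\lambda[1,d]$ by
\eqref{generic}. By (b), this form represents some $f\in E^*$. Thus
$f=\lambda z\sigma(z)$ with $z\in K_1E(\theta)^*$ for a suitable $K_1$.
If $K/K_0$ is odd, Springer's theorem applied to
$\lambda[1,d]\perp\qf{f}$ allows $K_1=K_0$. Now take
$\Delta=p_\iota^*\Delta_0+\dv(z)$.
\end{proof}

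\begin{proof}[Proof of Theorem \ref{universal}]
Condition (c) is preserved by linearly disjoint base change. It implies
excellence by Theorem \ref{descent}(ii) with $m=1$ and the two results
recalled at the end of Section 2. So (c) implies (a), and (a) clearly
implies (b).

Assume (b). Given $K_0$, take $f$, $K_1$ and $\Delta$ as in Lemma
\ref{divisor}. Choose a finite normal extension $N/F$ containing $K_1$,
Galois if $K/F$ is separable. Put $G=\Aut(N/F)$ and $X'=X_{Nk(\theta)}$.
The group $\Aut(Nk(\theta)/k)=G\times\langle\sigma\rangle$ acts on the
divisors $\Gamma$ of $X'$, and
\begin{equation}\label{equiv}
m_{g\omega,\pm}(g\Gamma)=m_{\omega,\pm}(\Gamma)\quad(g\in G),\qquad
m_{\omega,\pm}(\sigma\Gamma)=m_{\omega,\mp}(\Gamma).
\end{equation}

\smallskip
\emph{Case 1: $K/F$ is not separable.} Let $K_0/F$ be any finite
subextension that is not separable. We use two simple facts. First,
$k_s\cap\bar F=F_s$ and $K_1k_s\cap\bar F=K_1F_s$. Second, if an odd power
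of an element of $\bar k^*$ lies in a field containing $k_s$, then so does
the element, because $\bar k/k_s$ is purely inseparable. Together with
Lemma \ref{pic}(i), they show that all $m_{\omega,\pm}(\Gamma)$ are even
if $\Gamma$ is defined over $k_s$.

For a prime divisor $Z$ of $X$, let $\Delta_Z$ be the part of $\Delta$
lying over $Z$. Since $m_+(\Delta)=1$, we can choose $Z$ with
$m_+(\Delta_Z)$ odd. With $v=v_Z(f)$ we have
$\Delta_Z+\sigma\Delta_Z=vZ$. The group $G\times\langle\sigma\rangle$
permutes transitively the prime divisors $P$ of $X'$ over $Z$. So they all
occur in $Z$ with the same multiplicity $\mu$, and $\sigma$ fixes all or
none of them.

Suppose that it fixes none. Then $\Delta_Z$ is a sum of terms
$e_PP+e_P'\sigma P$ with $e_P+e'_P=v\mu$. By Lemma \ref{pic}(ii), the
value of $m_+$ on such a term is congruent to $v\,m_+(\mu P)$ modulo $2$.
Over the separable closure of $k$ in $Nk(\theta)$, the divisor $Z$ stays
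reduced, and $\mu P$ is the pullback of one of its components. So $\mu P$
is defined over $k_s$, and $m_+(\mu P)$ is even. This contradicts the
choice of $Z$.

Therefore $\sigma\Delta_Z=\Delta_Z$ and $2\Delta_Z=vZ$. By \eqref{equiv},
all $m_{\omega,\pm}(Z)$ are equal, so all $m_{\omega,\pm}(\Delta_Z)$ have
a common value $e$. As $m_+(\Delta_Z)=|\Omega|e$, both $|\Omega|$ and $e$
are odd. Apply Lemma \ref{pic}(i) to $\Delta_Z$ over $K_1k_s$ and to $vZ$
over $k_s$. We obtain
$$\omega(K_0)\subseteq K_1F_s\quad(\omega\in\Omega),\qquad
K_0^2\subseteq F_s\ .$$

Letting $K_0$ vary, we see that $KF_s/F$ is normal, that $K^2\subseteq F_s$,
and that every element of $K$ has odd separable degree over $F$. Let $L$
be the maximal purely inseparable extension of $F$ in $KF_s$. Then
$L\subseteq K$ because $KF_s/K$ is separable, and
$L^2\subseteq L\cap F_s=F$. By normality $KF_s/L$ is separable, so $K/L$
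is odd. This proves (c).

\smallskip
\emph{Case 2: $K/F$ is separable.} If $K/F$ is odd, take $L=F$. Otherwise
let $K_0$ be any finite subextension of even degree $n=|\Omega|$. For a
divisor $\Gamma$ on $X'$, put
$$c_\omega(\Gamma)=m_{\omega,+}(\Gamma)-m_{\omega,-}(\Gamma),\qquad
\eta(\Gamma)=\tfrac12\sum_\omega c_\omega(\Gamma).$$
By Lemma \ref{pic}(ii), $\eta(\Gamma)$ is an integer. These functions
change sign under $\sigma$, so they vanish on prime divisors fixed by
$\sigma$. The other prime divisors fall into pairs $\{P,\sigma P\}$, and
$\sum_P$ will denote a sum over one representative of each pair.

Let $S$ be a Sylow $2$-subgroup of $G$. As $G$ is transitive on $\Omega$,
the length of each $S$-orbit in $\Omega$ is divisible by the largest power
of $2$ dividing $n$. If a pair $\{P,\sigma P\}$ is $S$-stable, define the
character $\chi_P:S\to\{\pm1\}$ by letting $\chi_P(g)=1$ exactly when
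$gP=P$. Then $c_{g\omega}(P)=\chi_P(g)c_\omega(P)$ for $g\in S$. In
particular, $\eta(P)=0$ if $\chi_P\neq1$.

\smallskip
\emph{Step 1: $n$ is not divisible by $4$.} Let $r(P)$ be the multiplicity
of $P$ in $\Delta-\sigma\Delta$. By \eqref{Delta},
\begin{equation}\label{one}
r(P)\equiv v_P(f)\bmod 2,\qquad\sum_Pr(P)\eta(P)=\eta(\Delta)=1.
\end{equation}
The parity of $v_P(f)\eta(P)$ depends only on the $G$-orbit of the pair of
$P$. Pairs that are not $S$-stable lie in $S$-orbits of even length. So
there is an $S$-stable pair with $\eta(P)$ odd. For this pair $\chi_P=1$,
so $c_\omega(P)$ is constant on the $S$-orbits in $\Omega$. Since
$\sum_\omega c_\omega(P)\equiv2\bmod4$, some orbit has length not divisible
by $4$. Hence $4\nmid n$.

This applies to every $K_0$ of even degree. Fixing one, we conclude that
$K/K_0$ is odd, and we may assume $K_1=K_0$. It remains to find a quadratic
extension of $F$ inside $K_0$.

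\smallskip
\emph{Step 2: there is a nontrivial character $\chi:S\to\{\pm1\}$ whose
kernel consists exactly of the elements of $S$ having a fixed point in
$\Omega$.} As $K_1=K_0$, the divisor $\Delta_\omega=g\Delta$ depends only
on $\omega=g\iota$. Let $r_\omega(P)$ be the multiplicity of $P$ in
$\Delta_\omega-\sigma\Delta_\omega$. Then
$r_\omega(P)\equiv v_P(f)\bmod2$ and $r_{g\omega}(gP)=r_\omega(P)$. Put
$$t(P)=\tfrac12\sum_\omega r_\omega(P)c_\omega(P),\qquad
e(P)=t(P)-r_\iota(P)\eta(P).$$
These are integers, since
\begin{equation}\label{eP}
e(P)=\sum_\omega\frac{r_\omega(P)-r_\iota(P)}{2}\,c_\omega(P).
\end{equation}
We have $\sum_Pt(P)=\frac12\sum_\omega c_\omega(\Delta_\omega)=n$. By
\eqref{one}, $\sum_Pe(P)=n-1$ is odd. The parity of $e(P)$ is that of
$t(P)+v_P(f)\eta(P)$, which depends only on the $G$-orbit of the pair. So
there is an $S$-stable pair with $e(P)$ odd. Put $\chi=\chi_P$, and note
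that $r_{g\omega}(P)=\chi(g)r_\omega(P)$ for $g\in S$.

If $\chi=1$, the terms in \eqref{eP} would be constant on $S$-orbits,
all of which have even length, and $e(P)$ would be even. So $\chi\neq1$,
$\eta(P)=0$, and $t(P)$ is odd. The product $r_\omega(P)c_\omega(P)$ is
constant on $S$-orbits, so it must be odd on some orbit of length $2$.
Then all $r_\omega(P)$ are odd, hence nonzero. It follows that $\chi(g)=1$
whenever $g\in S$ fixes a point of $\Omega$. Conversely, $\ker\chi$
contains the stabilizer of a point in the orbit of length $2$, and is
therefore equal to it.

\smallskip
\emph{Step 3: conclusion.} By Step 2, $\chi$ takes the same value on
elements of $S$ that are conjugate in $G$. Let $\widetilde\chi$ be the
composite of the transfer $G\to S/[S,S]$ with $\chi$. The transfer of
$g\in S$ is a product of $G$-conjugates of powers $g^{n_i}$, with each
factor in $S$ and $\sum n_i=[G:S]$. Hence
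$\widetilde\chi(g)=\chi(g)^{[G:S]}=\chi(g)$, and $\widetilde\chi\neq1$.
An element of $2$-power order in $\Aut(N/K_0)$ is conjugate to an element
of $S$ with a fixed point in $\Omega$, so it lies in $\ker\widetilde\chi$.
So does every element of odd order. Thus $\widetilde\chi$ is trivial on
$\Aut(N/K_0)$, and the fixed field $L$ of $\ker\widetilde\chi$ is a
quadratic extension of $F$ in $K_0$. By Step 1, $K/L$ is odd.
\end{proof}

\section{Some corollaries and remarks}
For purely inseparable extensions, universal excellence can be tested with
at most two variables.

\begin{coro}\label{variables}
Let $K/F$ be purely inseparable. Then $K(s,t)/F(s,t)$ is excellent if and
only if $K^2\subseteq F$. If $K/F$ is finite, the same holds for
$K(t)/F(t)$ and for $K((t))/F((t))$.
\end{coro}

\begin{proof}
The condition is sufficient by Theorem \ref{descent}(ii). If it fails,
then $[K^2F:F]\geq2$, and Theorem \ref{sharp} with $m=2$ and $n=r=1$
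gives the first assertion. The second follows from Theorem \ref{valued},
since $t$ is not a square in $K((t))$.
\end{proof}

\begin{remark}
Finiteness cannot be dropped here or in Theorem \ref{valued}. Let $F$ be
separably closed and imperfect, and let $K=\bar F$. By Tsen's theorem,
every form $[1,d]$ over $K(t)$ represents all of $K(t)^*$. So $K(t)/F(t)$
is excellent by Theorem \ref{crit}, although neither of $K(t)^2$ and $F(t)$
contains the other.
\end{remark}

In exponent $1$, the following formula for the Witt kernel is due to
Aravire and Laghribi \cite{AL} for finite extensions and to Hoffmann
\cite[Cor.\ 4.3]{H} in general. We can now give its exact range of
validity.

\begin{coro}
A purely inseparable extension $K/F$ is excellent if and only if
$$W_q(K(\wp^{-1}(d))/F)=W_q(K/F)+W(F)\otimes[1,d]\qquad\text{for all }d\in F.$$
\end{coro}

\begin{proof}
Both the formula and condition (d) of Theorem \ref{crit} are trivial for
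$d\in\wp(K)$. So let $K_d=K(\wp^{-1}(d))$ be quadratic over $K$.

Suppose that $K/F$ is excellent. The inclusion $\supseteq$ is clear. Let
$q\in W_q(K_d/F)$. Then $(q_K)_{\ani}$ is an orthogonal sum of scalar
multiples of $[1,d]$ \cite[Prop.\ 4.1(i)]{H}. In other words, it is the
form $v\mapsto h(v,v)$ of a hermitian space over $K_d$. If it is nonzero,
it represents some $u\in F^*$ by excellence, and the $K_d$-line through a
representing vector splits off a summand $u[1,d]$. Adding $u[1,d]$ to $q$
thus lowers $\dim(q_K)_{\ani}$, and we conclude by induction.

Conversely, assume the formula and let $\xi\in(K^2F)^*$. By Lemma
\ref{binary}(iii), $\xi[1,d]\sim q_K$ for some $q\in W_q(K_d/F)$. Hence
$\xi[1,d]\sim u_1[1,d]\perp\ldots\perp u_r[1,d]$ over $K$ with
$u_i\in F^*$. Comparing Clifford algebras, we find that the quaternion
algebra $[d,\xi u_1\cdots u_r)_K$ is split. So $\xi\in F^*D_K^*([1,d])$,
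and Theorem \ref{crit} applies.
\end{proof}

\begin{remark}
The proof of Theorem \ref{crit} produces explicit forms. For instance, let
$F={\mathbb F}_2(x,y)$, $K=F(\sqrt[4]{x})$ and
$$q=\Bigl[1,\frac{x}{x+y^2}\Bigr]\perp y\Bigl[1,\frac{y^2}{x+y^2}\Bigr].$$
By \eqref{rel}, $(q_K)_{\ani}\cong(y+\sqrt x)[1,1]$. For the
$(y+\sqrt x)$-adic valuation of $K$, all nonzero values of this form have
odd valuation, whereas all elements of $F^*$ have even valuation. So the
form is not defined over $F$.
\end{remark}

\begin{remark}
Theorem \ref{universal} concerns algebraic extensions only. Also, when
$K/F$ is not purely inseparable, we do not know whether purely
transcendental extensions $E/F$ suffice in its condition (b).
\end{remark}

\end{document}
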